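\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Slab}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{\normalsize\textbf{A SHORT PROOF OF THE ONE-ARM ESTIMATE\\ FOR CABLE-GRAPH PERCOLATION ON SLABS}}
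\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez and Zhang determined, up to constants, the critical one-arm probability of the cable-graph Gaussian free field on slabs of any height. We give an elementary proof of their theorem. It rests on the observation that a signed count of the clusters meeting a set is monotone in the field outside that set. This gives a submartingale along the random walk, and then a contraction from one scale to the next. The proof uses no loop soup, isomorphism theorem, exploration or Harnack inequality. The same method extends their precise asymptotics for thin slabs to a larger range of scales.
\end{abstract}

\section{Introduction}

On the cable graph of $\Z^3$, the sign cluster of a point for the Gaussian free field reaches distance $N$ with probability of order $N^{-1/2}$ \cite{DPR24,CD}. In the plane the decay is logarithmic \cite{JLQ}. Rodriguez and Zhang \cite{RZ} joined these two behaviours in a single estimate, valid on slabs of every height. The purpose of this article is to prove that estimate in a few elementary steps.

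We first set up the model. Let $N\ge1$, let $h$ be an integer with $1\le h\le N$, and let $\Slab=\Z^2\times(\Z/h\Z)$. Let $X$ be the projection onto $\Slab$ of the rate-one simple random walk on $\Z^3$ started at $0$. We write $P$ and $E$ for its law and expectation, $\lambda_{x,x'}$ for its jump rate from $x$ to $x'\neq x$, and $X_{[0,t]}$ for its range up to time $t$. The walk $X$ itself is never killed. Killing at rate $N^{-2}$ enters through the Green's function
\[
g(x)=\int_0^\infty e^{-t/N^2}p_t(x)\,dt,\qquad p_t(x)=P(X_t=x).
\]
For $x=(y,z)\in\Slab$, let $\|x\|$ be the Euclidean norm of $(y,\hat z)$, where $\hat z\in\Z$ is a representative of $z$ of least modulus. Let $B_R=\{x:\|x\|<R\}$, and let $\partial B_R$ be the set of its vertices with a neighbour outside $B_R$.

Under $\P$, let $\phi$ be the centred Gaussian field on $\Slab$ with covariance $g(x-x')$. It is extended to the cables by independent Brownian bridges \cite{Lupu}. Call an edge \emph{open} if the field has no zero on its cable. By the reflection principle, given the values at the vertices, the edges are independent and
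\begin{equation}\label{eq:open}
\{x,x'\}\text{ is open with probability }1-\exp\big(-2\lambda_{x,x'}(\phi_x\phi_{x'})_+\big).
\end{equation}
\emph{Clusters} are the vertex sets of the components of the graph of open edges, so $\phi$ has constant sign on each. We write $\cC_x$ for the cluster of $x$, and $x\lr H$ if $\cC_x$ meets $H$. By symmetry, the probability that $0$ is joined to $\partial B_R$ in the subset $\{\phi\ge0\}$ of the cable graph is
\[
\theta(R)=\tfrac12\,\P(0\lr\partial B_R).
\]
Finally, with $K_0$ the modified Bessel function of the second kind of order zero, set
\[
F(R)=R\wedge\frac{h}{K_0\big((R\vee h)/N\big)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{RZ}}]\label{thm:main}
For every $C_0\ge1$ there are $c,C\in(0,\infty)$ such that, for all $1\le h\le N$ and $1\le R\le C_0N$,
\begin{equation}\label{eq:main}
c\,\big(g(0)F(R)\big)^{-1/2}\le\theta(R)\le C\,\big(g(0)F(R)\big)^{-1/2}.
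\end{equation}
In particular, for $N\ge2$,
\begin{equation}\label{eq:macro}
c\,(h\vee\log N)^{-1/2}\le\theta(N)\le C\,(h\vee\log N)^{-1/2}.
\end{equation}
\end{theorem}

The Green's function in \cite{RZ} carries an extra factor $(1+N^{-2})^{-1}$, which affects none of our statements. The method also gives precise asymptotics. Write $a\ll b$ if $a/b\to0$ and $a\sim b$ if $a/b\to1$, and let $\alpha(s)=\frac1\pi\arcsin(\sqrt s\wedge1)$.

\begin{theorem}\label{thm:thin}
Let $h$ and $R$ depend on $N$ in such a way that $1\ll R\ll N$ and $h\ll R\log(N/R)$ as $N\to\infty$. Then
\[
\theta(R)\sim\alpha\big(\Gamma/g(0)\big),\qquad\text{where }\Gamma=\frac{3}{\pi h}\log\frac NR .
\]
\end{theorem}

\begin{remark}
In this regime $\log(N/(R\vee h))\sim\log(N/R)$. Moreover $\alpha(1/s)=\frac1\pi\arctan((s-1)^{-1/2})$ for $s>1$. Theorem~\ref{thm:thin} therefore contains \cite[Theorem 1.3]{RZ}, and it removes a factor $\log R$ from the thinness condition imposed there. Zhang \cite{Zhang} suggested that the condition might be relaxed in this way.
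\end{remark}

The difficulty in Theorem~\ref{thm:main} is the upper bound. As in \cite{DPR24,RZ}, one has to show that a cluster which travels far is unlikely to have small capacity. In \cite{RZ} this is done with obstacles made of large loops in a loop soup, a recursion over nested annuli, killed Green's function estimates and a Harnack inequality. More recently, Gao \cite{Gao} reproved the one-arm bounds on $\Z^d$ by removing large loops and comparing two loop soups in relative entropy along an exploration, with a shorter variant for $d=3$. Rodriguez, Shi and Zhang \cite{RSZ} use a related entropy method in high dimensions.

Here is our argument. Let $H=\partial B_R$, let $\Psi\ge0$ be a non-increasing function of sets, and let $\sigma(K)$ be the sign of a cluster $K$. Since the signs of clusters are independent,
\[
\E\big[|\phi_x|\,\Psi(\cC_x);\,x\lr H\big]=\E[\phi_xS],\qquad S=\sum_{\text{clusters }K\text{ meeting }H}\sigma(K)\Psi(K).
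\]
Raising the field at a vertex outside $H$ merges positive clusters and splits negative ones, and neither can increase $S$. So the left-hand side is subharmonic in $x$ outside $H$. As this holds for every such $\Psi$, we can run a random walk from $0$ and replace the cluster inside $\Psi$ by the range of the walk. The capacity of the range is bounded below by a first moment computation. For
\begin{equation}\label{eq:u}
u(R)=\E\big[|\phi_0|;\,0\lr\partial B_R\big]
\end{equation}
the outcome is $u(R)\le CF(R)^{-1/2}+\frac12u(R/2)$, and the upper bound follows by induction.

Several ingredients come from earlier work. The independence of the signs is due to Lupu \cite{Lupu}, see also \cite{LW}, and our lower bound adapts his computation of the two-point function. Comparing the radius of a cluster with its capacity goes back to \cite{DW,DPR23}. Lemma~\ref{lem:cluster} is a weak form of the known law of the cluster capacity \cite{DPR22,DPR23}, proved here by a Gaussian shift in the spirit of \cite{DPR23}. Gao \cite{Gao}, following Cai and Ding \cite{CD}, also runs a recursion for \eqref{eq:u} and removes the weight $|\phi_0|$ by positive association. The case $\Psi\equiv1$ of our subharmonicity is close to their harmonic representation of $u$ and to the Simon--Lieb inequality of \cite{RSZ}. The idea that a long connection carries a random walk path comes from the random walk representation of \cite{BFS,Dynkin} and from Werner's switching identity \cite{Werner}, although we use neither. What we believe to be new is the monotonicity of $S$ and the resulting Proposition~\ref{prop:key}.

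Section~\ref{sec:green} contains the bounds on $g$ that we need, and Section~\ref{sec:cap} two capacity estimates. The two halves of \eqref{eq:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Up to that point we use only \eqref{eq:open}, the local limit theorem on $\Z$, and textbook facts about Gaussian vectors and martingales. Section~\ref{sec:thin} proves Theorem~\ref{thm:thin} and is not needed for Theorem~\ref{thm:main}. Constants $c,C,C_1,\dots$ are positive and depend at most on $C_0$, and $a\asymp b$ means $c\le a/b\le C$. We always assume $1\le R\le C_0N$.

\section{The Green's function on the slab}\label{sec:green}

It is convenient to replace $1/F$ by
\[
\gamma(r)=\frac1r+\frac1h\log\Big(1+\frac Nr\Big),\qquad r>0.
\]
The function $K_0$ is positive and continuous, and $K_0(s)\sim\log(1/s)$ as $s\to0$. Hence $K_0(s)\asymp\log(1+1/s)$ on $(0,C_0]$. If $R<h$, then $0\le\log(1+N/R)-\log(1+N/h)\le h/R$. Also, $r\gamma(r)$ is increasing. These facts give
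\begin{equation}\label{eq:gamma}
\gamma(R)\asymp1/F(R),\qquad\text{and}\qquad \gamma(r)\le\frac{r'}{r}\,\gamma(r')\quad\text{for }0<r\le r'.
\end{equation}

\begin{lemma}\label{lem:green}
One has
\begin{align}
&g(x)\ge c\,\gamma(R)\quad\text{for }x\in B_R,\label{eq:glower}\\
&E[g(X_t)]\le C\gamma(\sqrt t)\quad\text{for }0<t\le R^2,\label{eq:gupper}\\
&g(0)\asymp\gamma(1).\label{eq:gzero}
\end{align}
\end{lemma}

Since $\gamma(N)\asymp1/h$, it follows that $g(0)F(N)\asymp h+\log N$ for $N\geq 2$. So \eqref{eq:main} implies \eqref{eq:macro}.

\begin{proof}
Let $k_t$ be the transition kernel of the rate-$\frac13$ simple random walk on $\Z$. The local limit theorem (see \cite[Chapter 2]{LL}) gives, for $t\ge1$ and $n\in\Z$,
\begin{equation}\label{eq:llt}
k_t(n)\le Ct^{-1/2},\qquad\Big|k_t(n)-\sqrt{\tfrac3{2\pi t}}\Big|\le C(1+n^2)\,t^{-3/2}.
\end{equation}
For $x=(y_1,y_2,z)$ we have $p_t(x)=k_t(y_1)k_t(y_2)\bar k_t(z)$, where $\bar k_t(z)=\sum_{j\in\Z}k_t(\hat z+jh)$. The Fourier coefficients of $\bar k_t$ on $\Z/h\Z$ are $e^{-t(1-\cos(2\pi j/h))/3}$ with $-h/2<j\le h/2$. Hence
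\[
\Big|\bar k_t(z)-\frac1h\Big|\le\frac2h\sum_{j\ge1}e^{-ctj^2/h^2}\le Ct^{-1/2}.
\]
Together with \eqref{eq:llt}, this yields
\begin{equation}\label{eq:hk}
\Big|p_t(x)-\frac3{2\pi ht}\Big|\le C\Big(t^{-3/2}+\frac{\|x\|^2}{ht^2}\Big)\qquad\text{for all }t>0,
\end{equation}
the case $t<1$ being trivial. Let $J(r)=\int_{r^2}^\infty e^{-t/N^2}\,dt/t$. This is a positive continuous function of $r/N$, and $J(r)\sim2\log(N/r)$ as $r/N\to0$. So $J(r)\asymp\log(1+N/r)$ for $r\le CN$.

Let $x\in B_R$ and $t\ge(C_1R)^2$, with $C_1$ large. Then $p_t(x)\ge k_t(y_1)k_t(y_2)k_t(\hat z)\ge ct^{-3/2}$ by \eqref{eq:llt}, and $(\pi ht)^{-1}\le p_t(x)+Ct^{-3/2}$ by \eqref{eq:hk}. Thus $p_t(x)\ge c(t^{-3/2}+(ht)^{-1})$. Integrating over these $t$ gives $g(x)\ge c\gamma(C_1R)$, and \eqref{eq:glower} follows from \eqref{eq:gamma}.

Next, by the semigroup property and \eqref{eq:hk} at $x=0$,
\begin{equation}\label{eq:gX}
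E[g(X_t)]=e^{t/N^2}\int_t^\infty e^{-s/N^2}p_s(0)\,ds\le e^{t/N^2}\Big(\frac3{2\pi h}J(\sqrt t)+\frac C{\sqrt t}\Big).
\end{equation}
This proves \eqref{eq:gupper}. It also gives $g(0)\le1+E[g(X_1)]\le C\gamma(1)$. The other half of \eqref{eq:gzero} is \eqref{eq:glower} with $R=1$.
\end{proof}

\section{Capacity estimates}\label{sec:cap}

For a finite non-empty set $K\subset\Slab$, define
\[
\capa(K)=\sup_\mu\frac1{\cE(\mu)},\qquad\cE(\mu)=\sum_{x,x'}g(x-x')\mu(x)\mu(x'),
\]
where $\mu$ ranges over the probability measures on $K$. Clearly $\capa(K)$ is non-decreasing in $K$. We need a lower bound for the range of the walk and an upper bound for the cluster.

\subsection{Range of the walk}

For $\delta\in(0,1)$, let $T=(\delta R)^2$. Let $G$ be the event that $X_{[0,T]}\subset B_{R/4}$, and let $\nu(x)=\frac1T\int_0^T1\{X_t=x\}\,dt$.

\begin{lemma}\label{lem:range}
One has $P(G^c)\le16\delta^2$ and $E\big[1/\capa(X_{[0,T]})\big]\le C\gamma(R)/\delta$.
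\end{lemma}

\begin{proof}
The squared Euclidean norm of the walk on $\Z^3$ is a submartingale with mean $t$ which dominates $\|X_t\|^2$. Doob's inequality gives the first bound. For the second, note that $1/\capa(X_{[0,T]})\le\cE(\nu)$ and
\begin{equation}\label{eq:energy}
E[\cE(\nu)]=\frac1{T^2}\int_0^T\!\!\int_0^TE[g(X_{|t-s|})]\,ds\,dt.
\end{equation}
By \eqref{eq:gupper} and \eqref{eq:gamma}, the integrand is at most $C\gamma(R)R\,|t-s|^{-1/2}$.
\end{proof}

\subsection{Cluster of the origin}

We will argue in finite volume. Let $V\subset\Slab$ be a finite set containing $B_R$. Let $Q$ be the matrix on $V$ with off-diagonal entries $-\lambda_{x,x'}$ and diagonal entries $\lambda_x=N^{-2}+\sum_{x'\in\Slab\setminus\{x\}}\lambda_{x,x'}$. Under $\P_V$, let $\phi$ be the centred Gaussian field on $V$ with covariance $g_V=Q^{-1}$, and open the edges inside $V$ according to \eqref{eq:open}.

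The matrix $g_V$ is the Green's function with additional killing outside $V$. Hence $g_V(x,x')$ increases to $g(x-x')$ as $V\uparrow\Slab$. It follows that $\E_V[Z]\to\E[Z]$ whenever $Z$ depends only on the field and the edges in $B_R$ and grows at most linearly in $\phi$. For $x\in B_R$, the event $\{x\lr\partial B_R\}$ depends only on these edges.

Write $j_e=\lambda_{x,x'}\phi_x\phi_{x'}$ for an edge $e=\{x,x'\}$. Multiplying the Gaussian density by the probabilities from \eqref{eq:open}, we see that under $\P_V$ the joint density of the field and the edges is proportional to
\begin{equation}\label{eq:density}
\prod_{x\in V}e^{-\lambda_x\phi_x^2/2}\prod_{e\text{ closed}}e^{-|j_e|}\prod_{e\text{ open}}2\sinh\big((j_e)_+\big).
\end{equation}
This expression is unchanged when the sign of $\phi$ is flipped on one cluster. Therefore,
\begin{equation}\label{eq:signs}
\text{given $|\phi|$ and the open edges, the signs of the clusters are independent and uniform.}
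\end{equation}

\begin{lemma}\label{lem:cluster}
For all $a>0$, one has $\E_V\big[|\phi_0|\big(1-e^{-a^2\capa(\cC_0)/2}\big)\big]\le a$.
\end{lemma}

\begin{proof}
Let $\kappa=Q\mathbf 1$, a vector with positive entries, and let $M=\langle\kappa,\phi\rangle$. Then $\Cov(M,\phi_x)=1$ for all $x\in V$. By the Gaussian shift formula,
\begin{equation}\label{eq:shift}
\E_V[(\phi_0-a)_+]=\E_V\big[(\phi_0)_+\,e^{-aM}\big]\,e^{-a^2\Var(M)/2}.
\end{equation}

Condition on $\cC_0=K$ and on the values of $\phi$ on $K$, and suppose that these are positive. Let $W=V\setminus K$, and denote restrictions to $W$ by a subscript. All edges between $K$ and $W$ are closed, and the edges inside $W$ are unconstrained. By \eqref{eq:density}, the conditional density of $\psi=\phi_W$ is proportional to
\[
\exp\Big(-\tfrac12\langle\psi,Q_W\psi\rangle-\sum_{x\in W}b_x|\psi_x|\Big),\qquad b_x=\sum_{x'\in K}\lambda_{x,x'}\phi_{x'}\ge0.
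\]
For $b\ge0$ one has $e^{-b|s|}=\int e^{-ts^2/2}\,m_b(dt)$, where $m_b$ is the law of the hitting time of $b$ by a standard Brownian motion. So the conditional law of $\psi$ is a mixture of centred Gaussian laws with covariances $(Q_W+D)^{-1}$, where $D\ge0$ is diagonal. As quadratic forms, $(Q_W+D)^{-1}\le Q_W^{-1}$. Since $M\ge\langle\kappa_W,\psi\rangle$, the conditional expectation of $e^{-aM}$ is at most $e^{a^2s_K/2}$, where $s_K=\langle\kappa_W,Q_W^{-1}\kappa_W\rangle$.

For a deterministic set $K$, the number $s_K$ is the variance of $M$ given $(\phi_x)_{x\in K}$ under $\P_V$. Let $\mu$ be a probability measure on $K$. Since $\Cov(M,\langle\mu,\phi\rangle)=1$ and $\Var\langle\mu,\phi\rangle\le\cE(\mu)$,
\[
s_K\le\Var\Big(M-\frac{\langle\mu,\phi\rangle}{\cE(\mu)}\Big)\le\Var(M)-\frac1{\cE(\mu)}.
\]
Thus $s_K\le\Var(M)-\capa(K)$, and \eqref{eq:shift} gives
\[
\E_V[(\phi_0-a)_+]\le\E_V\big[(\phi_0)_+\,e^{-a^2\capa(\cC_0)/2}\big].
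\]
The left-hand side is at least $\E_V[(\phi_0)_+]-a/2$. The claim follows from the symmetry $\phi\mapsto-\phi$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We compare the sign of $\phi_0$ with the sign of an average of $\phi$ over $H=\partial B_R$.

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $\zeta$ be the entrance time of $X$ in $H$, and set
\[
\mu(x)=E\big[e^{-\zeta/N^2};\,X_\zeta=x\big],\qquad Y=\sum_{x\in H}\mu(x)\phi_x.
\]
If $\cC_0$ does not meet $H$, flipping its sign reverses $\phi_0$ and leaves $Y$ unchanged. So \eqref{eq:signs} gives $\E_V[\sgn(\phi_0)\sgn(Y)]\le\P_V(0\lr H)$. Let $V\uparrow\Slab$. With $\rho$ the correlation of the Gaussian pair $(\phi_0,Y)$ under $\P$, we obtain
\[
2\theta(R)\ge\E[\sgn(\phi_0)\sgn(Y)]=\tfrac2\pi\arcsin\rho.
\]

By the strong Markov property, $g(x)=\sum_{x'}\mu(x')g(x-x')$ for $x\in H$. Hence
\[
\Var(Y)=\Cov(\phi_0,Y)=\sum_x\mu(x)g(x),\qquad\text{and so}\qquad\rho^2\ge\mu(H)\,\frac{\min_{B_R}g}{g(0)}.
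\]
The squared norm of the $\Z^2$-component of $X_t$, minus $2t/3$, is a martingale, and $X_{[0,\zeta]}\subset B_R$. Thus $E[\zeta]\le3R^2/2$, and $\mu(H)\ge e^{-3R^2/(2N^2)}$ by Jensen's inequality. Altogether,
\begin{equation}\label{eq:lower}
\theta(R)\ge\alpha\Big(e^{-3R^2/(2N^2)}\,\frac{\min_{B_R}g}{g(0)}\Big).
\end{equation}
The argument of $\alpha$ is at most $1$, and $\alpha(s)\ge\sqrt s/\pi$ on $[0,1]$. We conclude with \eqref{eq:glower} and \eqref{eq:gamma}.
\end{proof}

\section{Upper bound}\label{sec:upper}

Recall $u$ from \eqref{eq:u}, and $T$ and $G$ from above Lemma~\ref{lem:range}. The following result lets us replace the cluster by the range of the walk, at the price of halving the radius.

\begin{proposition}\label{prop:key}
Let $R\ge8$ and $\delta\in(0,1)$. Let $\Psi$ be a function from the finite non-empty subsets of $\Slab$ to $[0,1]$ which is non-increasing under inclusion. Then
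\[
\limsup_{V\uparrow\Slab}\E_V\big[|\phi_0|\,\Psi(\cC_0);\,0\lr\partial B_R\big]\le\Big(P(G^c)+E\big[\Psi(X_{[0,T]});\,G\big]\Big)\,u(R/2).
\]
\end{proposition}

We first use it to finish the proof of Theorem~\ref{thm:main}. In this section we realise \eqref{eq:open} by means of independent standard exponential variables $U_e$, declaring $e$ open when $2j_e>U_e$.

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Let $R\ge8$. Take $\delta=1/8$ and $\Psi(K)=e^{-a^2\capa(K)/2}$, with $a=C_2\sqrt{\gamma(R)}$. By Lemma~\ref{lem:range} and the inequality $e^{-s}\le1/s$,
\[
P(G^c)+E\big[\Psi(X_{[0,T]})\big]\le\frac14+\frac{C\gamma(R)}{a^2}\le\frac12,
\]
if $C_2$ is large enough. Insert $1=(1-\Psi(\cC_0))+\Psi(\cC_0)$ in $\E_V[|\phi_0|;\,0\lr\partial B_R]$ and let $V\uparrow\Slab$. Lemma~\ref{lem:cluster} and Proposition~\ref{prop:key} give
\[
u(R)\le C_2\sqrt{\gamma(R)}+\tfrac12\,u(R/2).
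\]
Let $w(R)=u(R)/\sqrt{\gamma(R)}$. Since $\gamma(R/2)\le2\gamma(R)$, we get $w(R)\le C_2+w(R/2)/\sqrt2$ for $R\ge8$. For $1\le R<8$ we have $u(R)\le\sqrt{g(0)}$, so $w(R)\le C$ by \eqref{eq:gzero} and \eqref{eq:gamma}. By induction,
\begin{equation}\label{eq:ubound}
u(R)\le C\sqrt{\gamma(R)}\qquad\text{for all }1\le R\le C_0N.
\end{equation}

It remains to remove the weight $|\phi_0|$. For fixed $(U_e)$, the existence of an open path from $0$ to $\partial B_R$ on which $\phi>0$ is an increasing event in $\phi$. The field $\phi-\phi_0\,g(\cdot)/g(0)$ is independent of $\phi_0$, and $g\ge0$. Using also the symmetry $\phi\mapsto-\phi$, we find that
\begin{equation}\label{eq:mono}
s\mapsto\P\big(0\lr\partial B_R\,\big|\,|\phi_0|=s\big)\text{ is non-decreasing.}
\end{equation}
Two non-decreasing functions of $|\phi_0|$ have non-negative covariance. Hence
\[
u(R)\ge2\theta(R)\,\E|\phi_0|=\theta(R)\sqrt{8g(0)/\pi}.
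\]
With \eqref{eq:ubound} and \eqref{eq:gamma}, this is the upper bound.
\end{proof}

Proposition~\ref{prop:key} follows from a computation at a single vertex.

\begin{lemma}\label{lem:sub}
Let $H\subset V$ and let $\Psi$ be as in Proposition~\ref{prop:key}. Then the function
\[
v(x)=\E_V\big[|\phi_x|\,\Psi(\cC_x);\,x\lr H\big],\qquad x\in V,
\]
satisfies $(Qv)(x)\le0$ for all $x\in V\setminus H$.
\end{lemma}

\begin{proof}
Let $f(K)=\Psi(K)1\{K\cap H\neq\emptyset\}$. Then
\begin{equation}\label{eq:subadd}
f(K\cup K')\le f(K)+f(K').
\end{equation}
Indeed, if the union meets $H$, then one of the two sets does, and $\Psi$ is at least as large on that set as on the union. Let $S=\sum_K\sigma(K)f(K)$, where $K$ runs over the clusters and $\sigma(K)$ is the sign of $\phi$ on $K$. By \eqref{eq:signs}, $v(x)=\E_V[\phi_xS]$ for all $x\in V$.

Fix $x\in V\setminus H$. Then
\[
(Qv)(x)=\E_V[\xi S],\qquad\text{where }\xi=(Q\phi)(x)=\lambda_x\phi_x-\sum_{x'\in V\setminus\{x\}}\lambda_{x,x'}\phi_{x'}.
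\]
For $x'\ne x$ we have $\Cov(\xi,\phi_{x'})=(Qg_V)(x,x')=0$. So the centred variable $\xi$ is independent of $(\phi_{x'})_{x'\neq x}$ and $(U_e)$. Freeze these variables. We claim that $S$ is then a non-increasing function of $\phi_x$, or equivalently of $\xi$.

When $\phi_x=0$, the vertex $x$ is isolated. Since $f(\{x\})=0$, it contributes nothing to $S$, whichever sign it is given. As $\phi_x$ increases from $0$, the only change is that edges from $x$ to positive neighbours open. Each opening either leaves the clusters unchanged or merges two positive clusters. By \eqref{eq:subadd}, $S$ cannot increase. In the same way, as $\phi_x$ decreases from $0$, negative clusters merge and $S$ cannot decrease. This proves the claim.

Let $S_0$ be the value of $S$ at $\xi=0$, which is a function of the frozen variables. Then $\E_V[\xi S]=\E_V[\xi(S-S_0)]\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
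Let $H=\partial B_R$. For $A\subset V$ and $x\in V$, define
\[
v_A(x)=\E_V\big[|\phi_x|\,\Psi(\cC_x\cup A);\,x\lr H\big].
\]
Lemma~\ref{lem:sub} applies to $v_A$, because $\Psi(\,\cdot\,\cup A)$ is non-increasing. Since $x'\in\cC_{x'}$, we also have $v_{A\cup\{x'\}}(x')=v_A(x')$. All neighbours of a vertex $x\in B_R\setminus H$ lie in $V$. For such $x$, therefore,
\[
\sum_{x'\neq x}\lambda_{x,x'}\big(v_{A\cup\{x'\}}(x')-v_A(x)\big)=N^{-2}v_A(x)-(Qv_A)(x)\ge0.
\]
The left-hand side is the generator of the Markov chain $(X_t,X_{[0,t]})$ applied to the function $(x,A)\mapsto v_A(x)$. Hence $v_{X_{[0,t]}}(X_t)$, stopped when $X$ enters $H$, is a bounded submartingale.

Let $\tau$ be the minimum of $T$ and the exit time of $X$ from $B_{R/4}$. For $t\le\tau$ we have $\|X_t\|<R/4+1$, while $\|x'\|\ge R-1$ for $x'\in H$. As $R\ge8$, the walk stays at distance more than $R/2$ from $H$ during $[0,\tau]$. By optional stopping and the monotonicity of $\Psi$,
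\[
v_{\{0\}}(0)\le E\big[v_{X_{[0,\tau]}}(X_\tau)\big]\le E\big[\Psi(X_{[0,\tau]})\big]\max_{\|x\|<R/4+1}\E_V\big[|\phi_x|;\,x\lr H\big].
\]
The left-hand side is the expectation to be bounded. Since $\tau=T$ on $G$, the first factor on the right is at most $P(G^c)+E[\Psi(X_{[0,T]});G]$. Each term in the maximum converges to $\E[|\phi_x|;\,x\lr H]$ as $V\uparrow\Slab$. A path from such an $x$ to $H$ meets $x+\partial B_{R/2}$, so this limit is at most $u(R/2)$ by translation invariance.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Precise asymptotics for thin slabs}\label{sec:thin}

To obtain the exact constant, we replace Lemma~\ref{lem:cluster} by the explicit law of the capacity \cite[Theorem 3.7]{DPR22}. On the finite graph $V$ with its killing, that theorem says that the cable cluster of $0$ in $\{\phi\ge0\}$ has capacity at least $b>0$ with probability $\alpha(1/(b\,g_V(0,0)))$. When $\phi_0>0$, this capacity is at least $\capa(\cC_0)$, because the cable cluster contains $\cC_0$ and $g_V\le g$. By symmetry,
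\begin{equation}\label{eq:law}
\limsup_{V\uparrow\Slab}\P_V\big(\capa(\cC_0)\ge b\big)\le2\alpha\big(1/(b\,g(0))\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We will use that $\alpha(rs)/\alpha(s)\to1$ as $r\to1$, uniformly in $s>0$. The assumptions give $\frac3{2\pi h}J(R)\sim\Gamma$ and $\frac1R+\frac1h\ll\Gamma$. Integrating \eqref{eq:hk} against $e^{-t/N^2}$ over $t\ge R^2$, we get
\begin{equation}\label{eq:sharp}
\min_{B_R}g\ge\frac3{2\pi h}J(R)-C\Big(\frac1R+\frac1h\Big)\ge(1-o(1))\Gamma.
\end{equation}
The lower bound now follows from \eqref{eq:lower}.

For the upper bound, fix a small $\epsilon>0$ and take $\delta=\epsilon^2$. For $t\le R^2$ we have $J(\sqrt t)\le J(R)+2R/\sqrt t$. So \eqref{eq:gX} gives $E[g(X_t)]\le(1+o(1))\Gamma+o(\Gamma)R/\sqrt t$, uniformly in such $t$. By \eqref{eq:energy}, $E[\cE(\nu)]\le(1+o(1))\Gamma$. On the other hand, $\cE(\nu)\ge(1-o(1))\Gamma$ on $G$ by \eqref{eq:sharp}. Comparing these two bounds,
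\[
\epsilon\,P\big(G,\ \cE(\nu)>(1+\epsilon)\Gamma\big)\le P(G^c)+o(1)\le16\epsilon^4+o(1).
\]
Let $1/b=(1+\epsilon)\Gamma$ and $\Psi(K)=1\{\capa(K)<b\}$. Since $1/\capa(X_{[0,T]})\le\cE(\nu)$, it follows that
\[
P(G^c)+E\big[\Psi(X_{[0,T]});\,G\big]\le32\epsilon^3+o(1).
\]

On the event $\{0\lr\partial B_R\}$, either $|\phi_0|\le\epsilon\sqrt{g(0)}$, or $\capa(\cC_0)\ge b$, or $|\phi_0|\Psi(\cC_0)>\epsilon\sqrt{g(0)}$. We split $\P_V(0\lr\partial B_R)$ accordingly and let $V\uparrow\Slab$. By \eqref{eq:mono}, the first case contributes at most $2\theta(R)\,\P(|\phi_0|\le\epsilon\sqrt{g(0)})\le2\epsilon\theta(R)$. The second is bounded by \eqref{eq:law}, and the third by Markov's inequality and Proposition~\ref{prop:key}. Thus
\[
2\theta(R)\le2\epsilon\,\theta(R)+2\alpha\Big(\frac{(1+\epsilon)\Gamma}{g(0)}\Big)+\big(32\epsilon^2+o(1)\big)\frac{u(R/2)}{\sqrt{g(0)}}.
\]
By \eqref{eq:ubound}, \eqref{eq:gamma} and the lower bound in \eqref{eq:main}, the last fraction is at most $C\theta(R)$. We conclude by letting $N\to\infty$ and then $\epsilon\to0$.
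\end{proof}

\end{document}
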